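# Finite index rigidity of relatively hyperbolic groups by counting triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the finite index rigidity theorem of Lazarovich, Rahamim and Sisto, and of the linear complexity bound behind it. The proof uses one cocycle, an edge collapse and a geometric series. It also shows that the peripheral subgroups need not be of type F.

## 1. Introduction

Throughout, $G$ is a finitely generated torsion-free group, hyperbolic relative to a finite, possibly empty, family $\mathcal P=(P_i)$ of finitely generated proper subgroups. Put $\Pi=\bigsqcup_i G/P_i$.

A finite index subgroup $H\le G$ is hyperbolic relative to the family $\mathcal P_H$ of stabilizers of representatives of the $H$-orbits in $\Pi$. Thus $\Pi\cong\bigsqcup_{Q\in\mathcal P_H}H/Q$ as an $H$-set. An isomorphism $\phi:H\to H'$ of finite index subgroups is an *isomorphism of pairs* if it matches $\mathcal P_H$ bijectively with $\mathcal P_{H'}$ up to conjugacy. Equivalently, there is a $\phi$-equivariant bijection $\Pi\to\Pi$.

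A *relative classifying space* for $(H,\mathcal P_H)$ is a simplicial $K(H,1)$ with disjoint subcomplexes $K(Q,1)$, for $Q\in\mathcal P_H$, realizing the inclusions $Q\le H$. An infinite finitely generated group is *NRH* if it is not hyperbolic relative to any family of proper subgroups.

**Theorem 1.** *Let $(G,\mathcal P)$ be as above, with $G\not\cong\mathbb Z$.*

**(a)** *If $G$ is one-ended, there is $\alpha>0$ such that, for every finite index $H\le G$, every finite relative classifying space for $(H,\mathcal P_H)$ has at least $\alpha[G:H]$ triangles.*

**(b)** *If $H,H'\le G$ have finite index and $(H,\mathcal P_H)\cong(H',\mathcal P_{H'})$, then $[G:H]=[G:H']$.*

**(c)** *If every $P_i$ is NRH, then $G$ is finite index rigid: isomorphic finite index subgroups have the same index.*

### Previous results

Sykiotis [Sy] treated groups with infinitely many ends, and Lazarovich [La] treated non-elementary hyperbolic groups. Lazarovich, Rahamim and Sisto [LRS, Theorems 1.4, 1.5 and 1.1] proved (a), (b) and (c) when the $P_i$ are of type F, counting all simplices in (a). Theirs is the only proof I know in the relative case. I have not been able to search the later literature.

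Their proof uses:

- the Mineyev–Groves–Manning bicombing;
- weighted singular patterns and a minimal displacement argument;
- Dahmani's finite classifying spaces;
- the Manning–Wang theorem on the cohomology of the Bowditch boundary;
- continuous boundary extensions of maps between cusped spaces.

### What is new

The proof below uses none of these, and it removes the type F hypothesis.

We give each triangle an "area as seen from $g$", for each $g\in G$. For a fixed triangle, the sum over all $g$ is bounded by a geometric series. For a fixed $g$, the sum over all triangles in the universal cover of a classifying space is bounded below, because otherwise collapsing some short edges would kill a nonzero cohomology class. Double counting gives (a). The collapsing argument in §4 is the main new step.

Several ideas are borrowed. Using the translates of one compactly supported class comes from [La, LRS], building on Bestvina–Mess [BM]. Straightening simplices and bounding their area goes back to Gromov and Thurston; see also Cooper [Co]. Lemma 2(i) is Frink's chain argument [Fr], and Lemma 3 is Rips's contraction argument. I include proofs of both. The deductions in §5 follow Reznikov [Re] and [LRS].

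### Convention

Deleting trivial members of $\mathcal P$ preserves relative hyperbolicity, relative classifying spaces and isomorphisms of pairs. So we assume that every $P_i$ is infinite.

## 2. The cusped graph

We use the Groves–Manning definition of relative hyperbolicity [GM], as does [LRS]. Take a Cayley graph of $G$ for a finite generating set that contains generators of each $P_i$. To each coset $p\in\Pi$ attach a *horoball* as follows. Attach a vertical ray $\{x\}\times\mathbb N_0$ at each $x\in p$, and join $(x,n)$ to $(y,n)$ when $x,y$ are at distance at most $2^n$ in the word metric of the coset. Relative hyperbolicity means that the resulting graph $X$ is Gromov hyperbolic.

The graph $X$ is locally finite. The *depth* of a vertex is its distance from $G$. The group $G$ acts freely on the vertices, with finitely many orbits at each depth. The vertical rays of the horoball at $p$ are mutually asymptotic geodesics. We identify $p$ with their endpoint in $\partial X$. Different horoballs have different endpoints, so
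$$V:=G\sqcup\Pi\subset X\cup\partial X.$$

We regard geodesics as sets of vertices. For distinct $a,b\in V$, let $[a,b]$ be the union of all geodesics from $a$ to $b$; it is nonempty. Put $[a,a]=\emptyset$.

We use two textbook facts about locally finite hyperbolic graphs: slimness and tripod approximation for possibly ideal triangles [CDP, Chapters 2 and 8]. They give integers $\delta,C\ge1$ with the following properties.

**(G1)** Each side of a geodesic bigon or triangle, possibly with ideal vertices, lies within $\delta$ of the union of the other sides. For quadrilaterals the same therefore holds with $2\delta$.

**(G2)** If $a,b,c\in V$ are distinct and $\gamma$ is a geodesic from $a$ to $b$, then there is $o\in\gamma$, the centre of the tripod, such that
$$\max\{d(x,[a,c]),\,d(x,[b,c])\}\ge d(x,o)-C\qquad\text{for all }x\in\gamma .$$

For $g\in G$ and $a,b\in V$, define the *visual length*
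$$w_g(a,b)=2^{-d(g,[a,b])/(2\delta)},\qquad w_g(a,a)=0 .$$
It satisfies $w_g(ha,hb)=w_{h^{-1}g}(a,b)$ for $h\in G$. By (G1),
$$w_g(a_0,a_3)\le 2\max\{w_g(a_0,a_1),\,w_g(a_1,a_2),\,w_g(a_2,a_3)\}.\tag{1}$$

Fix a threshold $0<\eta\le1$, to be chosen in §4. Define $\operatorname{area}_g(a,b,c)$ to be the smallest of the three numbers $w_g(a,b)$, $w_g(b,c)$, $w_g(a,c)$ if the largest of them is at least $\eta$, and to be $0$ otherwise.

**Lemma 2.**

(i) *For $a_0,\dots,a_n\in V$, we have $w_g(a_0,a_n)\le2\sum_{i=1}^n w_g(a_{i-1},a_i)$.*

(ii) *For $a,b\in V$ and $r\ge0$, only finitely many $g\in G$ lie within $r$ of $[a,b]$. Consequently, every finite subset of $V$ with at least two points has trivial stabilizer.*

(iii) *There is $M=M(X,\eta)>0$ such that $\sum_{g\in G}\operatorname{area}_g(a,b,c)\le M$ for all $a,b,c\in V$.*

*Proof.* (i) Induct on $n$, the case $n=0$ being trivial. Let $s$ be the sum. Choose $i$ so that the terms before the $i$-th add up to at most $s/2$, and so do the terms after it. By induction, $w_g(a_0,a_{i-1})\le s$ and $w_g(a_i,a_n)\le s$. Also $w_g(a_{i-1},a_i)\le s$. Now apply (1).

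(ii) Assume $a\neq b$, and fix a geodesic $\gamma$ between them. Then $[a,b]$ lies within $\delta$ of $\gamma$. Each infinite end of $\gamma$ is asymptotic to a vertical ray, so $\gamma$ has only finitely many vertices of depth at most $r+\delta$. Local finiteness gives the first claim.

The stabilizer of a finite set $\sigma$ with $|\sigma|\ge2$ preserves the set of $g\in G$ within $r$ of $\bigcup_{a,b\in\sigma}[a,b]$. This set is finite, and nonempty for large $r$. So the stabilizer is finite, hence trivial.

(iii) We may assume that $a,b,c$ are distinct. By symmetry, it suffices to bound the sum over those $g$ with $w_g(a,b)\ge\eta$. Take $\gamma$ and $o$ as in (G2). Each such $g$ lies within $R=2\delta\log_2(1/\eta)+\delta$ of some $x\in\gamma$, and then
$$\operatorname{area}_g(a,b,c)\le 2^{-(d(x,o)-C-R)/(2\delta)}.$$
Each $x$ lies within $R$ of at most $N$ elements of $G$, where $N$ is the number of vertices within $2R$ of $1$. So the sum is at most $N\sum_{j\in\mathbb Z}2^{-(|j|-C-R)/(2\delta)}$, which is finite and independent of $a,b,c$. ∎

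Let $Y$ be the Rips complex whose simplices are the sets of vertices of $X$ of diameter at most $12\delta$. For a set $A$ of vertices, let $Y(A)$ be the full subcomplex on $A$. Recall that $A$ is *$q$-quasiconvex* if every geodesic with endpoints in $A$ lies within $q$ of $A$.

**Lemma 3.** *If $A$ is nonempty and $4\delta$-quasiconvex, then $Y(A)$ is contractible.*

*Proof.* It suffices to contract $Y(F)$ inside $Y(A)$ for each finite nonempty $F\subset A$. Fix $o\in A$, and let $x\in F$ be farthest from $o$. If $d(o,x)\le6\delta$, then $Y(F)$ is a simplex.

Otherwise, let $m$ be the vertex at distance $6\delta$ from $x$ on a geodesic from $x$ to $o$. Choose $x'\in A$ within $4\delta$ of $m$. Then $d(o,x')<d(o,x)$.

Let $y\in F$ satisfy $d(x,y)\le12\delta$. By (G1), $m$ is within $\delta$ of a vertex $z$ on a geodesic from $x$ to $y$ or from $o$ to $y$. In the first case $d(x,z)\ge5\delta$. In the second, $d(o,z)\ge d(o,x)-7\delta\ge d(o,y)-7\delta$. In both cases $d(z,y)\le7\delta$, so $d(x',y)\le12\delta$.

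Moving $x$ to $x'$ is therefore a homotopy of $Y(F)$ inside $Y(A)$. After finitely many such moves, $F$ lies within $6\delta$ of $o$. ∎

## 3. Models and a cocycle

Let $H\le G$ have finite index. An **$H$-model** is a contractible simplicial complex $L$ with a free simplicial $H$-action, together with disjoint contractible subcomplexes $L_p$, for $p\in\Pi$, such that:

- $hL_p=L_{hp}$ for all $h\in H$;
- only finitely many $H$-orbits of simplices are not contained in $L_\Pi:=\bigcup_pL_p$.

The universal cover of a finite relative classifying space for $(H,\mathcal P_H)$ is an $H$-model. The $L_p$ are the components of the preimages of the peripheral subcomplexes.

The Rips complex $Y$ is a $G$-model. To see this, let $B_p$ be the set of vertices of depth at least $7\delta$ in the horoball at $p$, and put $Y_p=Y(B_p)$. Applying (G1) to triangles with two vertical sides shows that $B_p$ is $\delta$-quasiconvex. So $Y$ and all $Y_p$ are contractible by Lemma 3. Distinct sets $B_p$ are at least $14\delta$ apart, so
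$$\text{every simplex of $Y$ not in $Y_\Pi$ has a vertex of depth less than }7\delta.\tag{2}$$
Hence such simplices form finitely many orbits. The action is free because $G$ is torsion-free and acts freely on vertices.

### Proper cochains

All chains and cochains are oriented and integral. Suppose that $H$ acts on a simplicial pair $(K,K')$, freely on the simplices not in $K'$. Call a cochain *proper* if it vanishes on $K'$ and on all but finitely many simplices of each orbit. This notion is unchanged on passing to a finite index subgroup.

The map $\omega\mapsto\big(\sigma\mapsto\sum_{h}\omega(h^{-1}\sigma)h\big)$ identifies the proper cochains with the complex
$$\operatorname{Hom}_{\mathbb ZH}(C_*(K,K'),\mathbb ZH).$$
Write $\mathcal H^*(K,K')$ for its cohomology. A homology isomorphism between non-negative complexes of free modules is a chain homotopy equivalence [Br, I.8.4]. Therefore:

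> **(∗)** An equivariant chain map between the relative chain complexes of two such pairs that is an isomorphism on homology induces an isomorphism on $\mathcal H^*$.

Let $\Delta$ be the contractible complex whose simplices are *all* nonempty finite subsets of $V$. Regard $\Pi$ as a $0$-dimensional subcomplex. By Lemma 2(ii), $G$ acts freely on the simplices not in $\Pi$. A $k$-cochain on $\Delta$ is an alternating function on $V^{k+1}$. In particular, it vanishes on tuples with a repeated entry.

**Proposition 4.** *Suppose that $G$ is one-ended. There are $k\ge2$ and $0<\varepsilon\le1$ such that, for each $g\in G$, some proper cocycle $\omega_g$ represents a nonzero class in $\mathcal H^k(\Delta,\Pi)$ and satisfies*
$$\omega_g(a_0,\dots,a_k)=0\quad\text{whenever } w_g(a_i,a_j)<\varepsilon\text{ for all }i,j.\tag{3}$$

*Proof.* **Step 1: $\mathcal H^k(Y,Y_\Pi)\ne0$ for some $k\ge2$.**

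The complex $C_*(Y,Y_\Pi)$ is a bounded complex of finitely generated free $\mathbb ZG$-modules, and so is its dual. If the dual were acyclic, it would be contractible. Dualizing again would give $H_*(Y,Y_\Pi)=0$. But $Y$ is contractible, while $Y_\Pi$ is empty or disconnected because the $P_i$ are proper. So some $\mathcal H^k(Y,Y_\Pi)$ is nonzero.

Proper cochains on $(Y,Y_\Pi)$ have finite support. Since $Y$ is connected and infinite, $\mathcal H^0=0$.

A proper $1$-cocycle is the coboundary of a function $f$ on vertices that is constant on each $B_p$ and changes across only finitely many edges. As $G$ is one-ended, we may subtract a constant so that $f$ vanishes on all but finitely many elements of $G$. Then $f$ vanishes identically on all but finitely many of the attached vertical rays. Each horoball contains infinitely many of these rays, so $f$ vanishes on every $B_p$. It follows that $f$ has finite support and is proper. Thus $\mathcal H^1=0$.

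Fix a proper cocycle $\zeta$ representing a nonzero class in $\mathcal H^k(Y,Y_\Pi)$, where $k\ge2$.

**Step 2: straightening.**

Collapse each $Y_p$ to a vertex named $p$. This gives a contractible cell complex $\widehat Y$ whose vertex set contains $V$, and $C_*(\widehat Y,\Pi)=C_*(Y,Y_\Pi)$.

For a simplex $\sigma$ of $\Delta$ of positive dimension, put
$$\operatorname{hull}(\sigma)=\bigcup_{a,b\in\sigma}[a,b].$$
Any two points of the hull are joined by a chain of at most three geodesics in it, meeting at points of $\sigma$. So the hull is $2\delta$-quasiconvex by (G1). Let $A(\sigma)$ be the union of the hull and all $B_p$ that meet it. Another application of (G1) for quadrilaterals shows that $A(\sigma)$ is $4\delta$-quasiconvex.

By Lemma 3, $Y(A(\sigma))$ is contractible. Each $Y_p$ is contained in it or disjoint from it, so its image $Z(\sigma)\subset\widehat Y$ is also contractible. The subcomplex $Z(\sigma)$ contains the vertices of $\sigma$, increases with $\sigma$, and depends equivariantly on $\sigma$.

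Define an equivariant chain map $\Theta:C_*(\Delta)\to C_*(\widehat Y)$ by induction on dimension. It is the identity on $V$. For one simplex $\sigma$ in each orbit of positive dimension, let $\Theta\sigma$ be a filling of $\Theta\partial\sigma$ in $Z(\sigma)$, and extend using the free action.

Both $\Delta$ and $\widehat Y$ are contractible, and $\Theta$ is the identity on $\Pi$. So $\Theta$ induces an isomorphism on homology relative to $\Pi$. By (∗), $\omega_1=\zeta\circ\Theta$ represents a nonzero class in $\mathcal H^k(\Delta,\Pi)$.

Choose $r$ so that all vertices of simplices in the support of $\zeta$ lie within $r$ of $1$. If $\omega_1(\sigma)\ne0$, then one of these simplices lies in $Y(A(\sigma))$. By (2) it has a vertex outside every $B_p$, and that vertex must belong to $\operatorname{hull}(\sigma)$. Hence $w_1(a,b)\ge\varepsilon:=2^{-r/(2\delta)}$ for some $a,b\in\sigma$.

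This proves the proposition for $g=1$. For general $g$, take the translate $\omega_g(\sigma)=\omega_1(g^{-1}\sigma)$. ∎

## 4. Counting triangles

**Theorem 5.** *If $G$ is one-ended, there is $\alpha>0$ such that, for every finite index $H\le G$, every $H$-model $L$ has at least $\alpha[G:H]$ orbits of triangles not in $L_\Pi$.*

*Proof.* Take $k$, $\varepsilon$ and $\omega_g$ from Proposition 4. Put $\eta=\varepsilon/4$, and take $M$ from Lemma 2(iii). None of these depends on $H$ or $L$.

Choose any $H$-equivariant map $\Phi$ from the vertices of $L$ to $V$ that sends the vertices of $L_p$ to $p$. It defines a simplicial map $(L,L_\Pi)\to(\Delta,\Pi)$, which is a homotopy equivalence on each member of the pair. By (∗),
$$[\Phi^*\omega_g]\ne0\ \text{ in }\mathcal H^k(L,L_\Pi)\qquad\text{for every }g\in G.\tag{4}$$

**Claim.** *For every $g\in G$, we have $\sum_\tau\operatorname{area}_g(\Phi\tau)\ge\eta$, where $\tau$ ranges over all triangles of $L$.*

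Suppose that the sum is less than $\eta$ for some $g$. Give each edge $uv$ of $L$ the length $w_g(\Phi u,\Phi v)$, and call the edge *long* if its length is at least $\eta$. In every triangle with a long edge, mark one shortest edge. By the definition of area, the marked edges have total length less than $\eta$.

Consider the graph formed by all vertices of $L$ and the marked edges. Choose a root in each component, and define
$$\Psi(v)=\Phi(\text{the root of the component of }v).$$
This gives a simplicial map $\Psi:L\to\Delta$, not necessarily equivariant, that collapses every marked edge.

Lemma 2(i), applied along an embedded path of marked edges, gives $w_g(\Phi v,\Psi v)<2\eta$ for every vertex $v$. So if a simplex $\sigma$ has no long edge, then (1) gives $w_g(a,b)<4\eta=\varepsilon$ for all $a,b\in\Phi\sigma\cup\Psi\sigma$. By (3),
$$\text{if $\sigma$ has no long edge, then $\omega_g$ vanishes on all tuples from }\Phi\sigma\cup\Psi\sigma.\tag{5}$$

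It follows that $\Psi^*\omega_g=0$. On a $k$-simplex with no long edge, this is (5). In a $k$-simplex with a long edge, that edge lies in a triangular face, because $k\ge2$. The simplex therefore contains a marked edge, and its image under $\Psi$ has a repeated entry.

Now order the vertices of $L$, and define the usual prism cochain by
$$\beta(v_0,\dots,v_{k-1})=\sum_{i=0}^{k-1}(-1)^i\,\omega_g(\Psi v_0,\dots,\Psi v_i,\Phi v_i,\dots,\Phi v_{k-1})$$
on simplices with $v_0<\dots<v_{k-1}$. Since $\omega_g$ is a cocycle, the coboundary of $\beta$ is
$$\Phi^*\omega_g-\Psi^*\omega_g=\Phi^*\omega_g.$$

By (5), $\beta$ is supported on simplices with a long edge. No such simplex lies in $L_\Pi$, where all edges have length zero. Each $H$-orbit contains only finitely many such simplices, by Lemma 2(ii) and the identity $w_g(ha,hb)=w_{h^{-1}g}(a,b)$. So $\beta$ is proper. This contradicts (4) and proves the Claim.

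Let $T$ be a set of representatives for the $H$-orbits of triangles not in $L_\Pi$. Let $S$ be a set of representatives for the cosets $Hg$. Triangles in $L_\Pi$ have area zero, so the Claim and Lemma 2(iii) give
$$
\eta\,[G:H]\ \le\ \sum_{g\in S}\sum_{\tau\in T}\sum_{h\in H}\operatorname{area}_g(h\Phi\tau)
\ =\ \sum_{\tau\in T}\sum_{g\in G}\operatorname{area}_g(\Phi\tau)\ \le\ M\,|T| .
$$
The equality holds because $(h,g)\mapsto h^{-1}g$ is a bijection $H\times S\to G$. Take $\alpha=\eta/M$. ∎

## 5. Proof of Theorem 1

**Part (a).** Apply Theorem 5 to the universal cover of the relative classifying space.

**Part (b).** We may assume $G\neq1$. Let $\phi:H\to H'$ be an isomorphism of pairs. We first find a finite-valued function $f$ on the finite index subgroups of $G$, and a constant $\alpha>0$, such that:

1. $f(K)\ge\alpha[G:K]$;
2. $f(K')\le[K:K']\,f(K)$ whenever $K'\le K$;
3. $f(\phi K)=f(K)$ whenever $K\le H$.

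*Suppose that $G$ is one-ended.* Let $f(K)$ be the least number of orbits of triangles not in $L_\Pi$, over all $K$-models $L$. A $K$-model is also a $K'$-model, with $[K:K']$ times as many orbits. This gives property 2. Since $Y$ is a $G$-model, it also shows that $f$ is finite. Property 1 is Theorem 5. For property 3, transport models using $\phi$ and the $\phi$-equivariant bijection of $\Pi$.

*Suppose that $G$ has more than one end.* Let $f(K)$ be the least number of generators of $K$. Property 3 is clear, and property 2 follows from Schreier's formula.

By Stallings' theorem [St], a finitely generated torsion-free group with more than one end is $\mathbb Z$ or a nontrivial free product. So $G=G_1*G_2$ with both factors infinite. If $[G:K]=n$, the quotient of the Bass–Serre tree by $K$ has $n$ edges and some number $m$ of vertices, all with nontrivial vertex groups. Thus $K$ is the free product of $m$ nontrivial groups and a free group of rank $n-m+1$. Rank is additive under free products by Grushko's theorem, so $f(K)\ge n+1$. This gives property 1.

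In either case, put $v=\inf_K f(K)/[G:K]$. By property 1, $0<v<\infty$. By property 2, the ratio does not increase when $K$ is replaced by $K\cap H$ or by $K\cap H'$. So the infimum may be taken over subgroups of $H$ only, or of $H'$ only. Property 3 now gives
$$v\,[G:H]=\inf_{K\le H}\frac{f(K)}{[H:K]}=\inf_{K'\le H'}\frac{f(K')}{[H':K']}=v\,[G:H'].$$
Hence $[G:H]=[G:H']$.

**Part (c).** By (b), it suffices to show that every isomorphism $\phi:H\to H'$ of finite index subgroups is an isomorphism of pairs. This step is the same as in [LRS]. It uses three published facts about finitely generated groups.

- Being NRH is a quasi-isometry invariant [Dr].
- Peripheral subgroups of a relatively hyperbolic group are undistorted [Os, Lemma 5.4].
- An undistorted NRH subgroup of a relatively hyperbolic group lies in a conjugate of a peripheral subgroup [BDM, Corollary 4.7].

For $p\in\Pi$, write $H_p$ and $H'_p$ for its stabilizers in $H$ and $H'$. These have finite index in a conjugate of some $P_i$, so they are infinite, NRH and undistorted. Hence $\phi(H_p)\le H'_q$ for some $q\in\Pi$. Likewise $\phi^{-1}(H'_q)\le H_{p'}$ for some $p'\in\Pi$, and so $H_p\le H_{p'}$.

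By Lemma 2(ii), the stabilizers of distinct points of $\Pi$ intersect trivially. Therefore $p'=p$ and $\phi(H_p)=H'_q$, and this equation determines $q$ uniquely. The map $p\mapsto q$ is thus $\phi$-equivariant, and the same construction for $\phi^{-1}$ gives its inverse. So $\phi$ is an isomorphism of pairs. ∎
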